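\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{The classification of primitive themes\\ by the method of Frobenius.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Let $\lambda \in\, ]0,1]$ be rational and let
$$ \varphi(s) = \sum_{j=0}^{k-1} c_j(s)\, s^{\lambda-1} (Log\, s)^j, \qquad c_j \in \C[[s]]. $$
Under multiplication by $s$ and integration, $\varphi$ generates a module called a $[\lambda]$-primitive {\bf theme}. D. Barlet proved that such themes admit a canonical form with finitely many parameters, that the canonical forms with a given Bernstein polynomial make up a versal holomorphic family, and that this family is often universal. We give a short and self-contained proof. It uses only the equation $(b\frac{d}{db}-\mu)y = x$, solved coefficient by coefficient, and it treats single themes and families at the same time. It also yields a necessary and sufficient condition for the uniqueness of the canonical form.

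\parag{AMS Classification} 32S05, 32S25, 32S40.

\parag{Key words} Vanishing period, theme, (a,b)-module, Fuchsian operator, versal family.

\tableofcontents

\section{Introduction}

A vanishing period of a holomorphic function $f$ is an integral $\int_{\gamma_s} \omega/df$, taken over a horizontal family of vanishing cycles in the fibers of $f$. If the cycles belong to the generalized eigenspace of the monodromy for $e^{2i\pi\lambda}$, with $\lambda \in \mathbb{Q}\,\cap\,]0,1]$, the expansion of the period at $s=0$ lies in
$$ \Xi_\lambda := \bigoplus_{j \geq 0} \C[[s]]\, s^{\lambda-1} (Log\, s)^j . $$
Let $a$ be multiplication by $s$ and let $b$ be integration from $0$. Then $ab-ba=b^2$, and the algebra $\A := \C[[b]][a]$ acts on $\Xi_\lambda$. A {\bf $[\lambda]$-primitive theme} is a module isomorphic to $\A\varphi$ for some $\varphi \in \Xi_\lambda$.\footnote{In [B.11] the $b$-adic completion $\tilde{\A}$ of $\A$ is used. This gives the same modules, because submodules of a finitely generated $\C[[b]]$-module are closed.} Such a module has a single Jordan-H\"older sequence. Its quotients are modules $E_{\lambda_j} := \A/\A(a-\lambda_j b)$, and $\lambda_1,\dots,\lambda_k$ are called the {\bf fundamental invariants}. They satisfy
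$$ \lambda_1 \in \lambda+\mathbb{N}, \qquad \lambda_1 > k-1, \qquad \lambda_{j+1} = \lambda_j + p_j - 1 \quad \text{with } p_j \in \mathbb{N}. $$
These facts are proved again in section 3.1.

Fix such numbers. For $j \in [1,k-1]$ let $q_j$ be the smallest of the sums $p_j + \dots + p_i$, $j \leq i \leq k-1$, which is at least $k-j$, and put
$$ V_j := \C \oplus \C b \oplus \dots \oplus \C b^{k-j-1} \oplus \C b^{q_j}. $$
The last summand is omitted if there is no such sum. Let $\mathcal{S}$ be the manifold of sequences $S = (S_1,\dots,S_{k-1})$ such that $S_j \in V_j$, $S_j(0)=1$, and the coefficient of $b^{p_j}$ in $S_j$ is not zero. Let $E(S)$ be the free $\C[[b]]$-module with basis $e_1,\dots,e_k$ on which $a$ acts by
\begin{equation}\label{E}
(a-\lambda_1 b)e_1 = 0, \qquad (a-\lambda_{j+1} b)e_{j+1} = S_j e_j .
\end{equation}
A {\bf canonical form} of a theme $E$ is a point $\sigma \in \mathcal{S}$ with $E \simeq E(\sigma)$. The theme $E$ is {\bf invariant} if it has an endomorphism of rank $k-1$. Our purpose is a short proof of Barlet's classification ([B.11], theorems 3.2.6, 4.3.1, 5.2.2 and 5.2.4).

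\parag{Main theorem}
{\it
\begin{enumerate}
\item Up to isomorphism, the $[\lambda]$-primitive themes with the given fundamental invariants are exactly the $E(\sigma)$, $\sigma \in \mathcal{S}$.
\item An invariant theme has only one canonical form.
\item The canonical family $(E(\sigma))_{\sigma\in\mathcal{S}}$ is holomorphic, and versal at every point.
\item It is universal whenever each of its members has only one canonical form. This is so if $p_j \geq k-1$ for all $j$.
\end{enumerate}}

The proof in [B.11] rests on the general theory of regular (a,b)-modules: the classification in rank $2$, the structure theorem of [B.09], the exactness of $Hom(-,\Xi)$, and an index formula for $Ext$. The bound $p_j \geq k-1$ comes from an embedding theorem between themes. The holomorphy of the canonical family is reached through the rank $2$ case, a holomorphy criterion, and duality in families. The part on families is presented again in [B.15], versal families of monogenic geometric modules are built in [B.12], and [B.21] is a survey.

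We use none of these results. After a Laplace transform, $\theta := b^{-1}a$ becomes the Euler operator $b\frac{d}{db}$, and the proof consists of the following steps. The first two are valid over any $\C$-algebra, so that families need no separate theory.

\begin{itemize}
\item Factoring the Fuchsian equation of a generator, and integrating the factors one after the other, identifies the themes (theorem \ref{structure}). It also shows that the saturation of a theme has a basis of monomials. Both the holomorphy of the canonical family and the bound $p_j \geq k-1$ can be read off from this basis.
\item An elementary division with unique quotient and remainder (lemma \ref{division}) replaces the computation of $Ext$. The remainders give the canonical form (theorem \ref{canonical}) and versality (theorem \ref{versal}).
\item The uniqueness in this division shows that the canonical form of $E$ is unique {\it if and only if} $E$ has an endomorphism of rank $j$ for every $j<k$ with $\lambda_j \leq \lambda_k$ (theorem \ref{unique}). This contains assertion 2. It also characterizes the ``property U'' of [B.11] in every rank; that paper does so in rank at most $3$.
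\end{itemize}

Several ingredients are borrowed. The Laplace point of view is standard for Brieskorn lattices (see for instance [S.89]). Lemma \ref{factor} is the classical factorization given by the method of Frobenius [F.73]; compare [T-Y.15] and, for (a,b)-modules, theorem 3.4.1 of [B.09]. Lemma \ref{integration} is in the spirit of Levelt's normal form [L.61], and sharpens the integration in the proof of theorem 3.2.1 of [B.11]. The spaces $V_j$, the correction of a generator by descending induction, and the idea of absorbing the remaining ambiguity by endomorphisms are Barlet's.

The appendix is not needed for the main theorem. It derives from the same lemmas the other results listed in the introduction of [B.11].

\section{Preliminaries.}

\subsection{(a,b)-modules and expansions.}

Let $R$ be a commutative $\C$-algebra and put $B := R[[b]]$. When $R$ is not mentioned, it is $\C$. An {\bf (a,b)-module} over $R$ is a free $B$-module $E$ of finite rank with an $R$-linear map $a$ such that $a(Tx) = T\,ax + b^2T'x$ for $T \in B$ and $x\in E$. On $E[b^{-1}]$ the operator $\theta := b^{-1}a$ satisfies
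$$ \theta(Tx) = T\,\theta x + bT'x, \qquad a^i = b^i\,\theta(\theta+1)\cdots(\theta+i-1). $$
For $R=\C$, the module $E$ is {\bf regular} if its saturation $E^\sharp := \sum_i \theta^i E$ is finitely generated over $B$, and {\bf monogenic} if $E = \A e$ for some $e$. A submodule $F$ is {\bf normal} if $E/F$ has no $b$-torsion. A Jordan-H\"older sequence is a chain of normal submodules, one of each rank.

The Laplace transform $s^{\nu-1}(Log\, s)^j \mapsto \partial_\nu^j\big(\Gamma(\nu)b^\nu\big)$, $\nu \in \lambda+\mathbb{N}$, is a bijection from $\Xi_\lambda$ to $b^\lambda\C[[b]][\ell]$, where $\ell := Log\, b$. Since $\Gamma(\nu+1) = \nu\Gamma(\nu)$, it turns integration into multiplication by $b$, and $a$ into $b^2\frac{d}{db}$. From now on we therefore put, for any $R$,
$$ \Xi_\lambda := b^\lambda B[\ell], \qquad \theta = b\frac{d}{db}. $$
The word {\bf degree} refers to $\ell$, with $\deg 0 = -1$. The operator $N := \partial/\partial\ell$ is $B$-linear and commutes with $a$. For $g \in R[\ell]$ and $\mu\in\C$ we have
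$$ (\theta-\mu)\big(b^\nu g\big) = b^\nu\big((\nu-\mu)g + Ng\big). $$
This gives the following rule.

\parag{Integration rule} The equation $(\theta-\mu)y = x$ is always solvable in $\Xi_\lambda$. For $\nu \neq \mu$, the coefficients of $b^\nu$ in $y$ and in $x$ have the same degree. If $\mu \in \lambda+\mathbb{N}$, the coefficient of $b^\mu$ in $y$ is an arbitrary primitive, with respect to $\ell$, of the one in $x$.

\subsection{Factorization.}

Let $\mu_1,\dots,\mu_k$ be complex numbers with non-decreasing real parts and put $\lambda_j := \mu_j+k-j$. For any $S \in (1+bB)^{k-1}$ the relations (\ref{E}) define an (a,b)-module $E(S)$ over $R$. In terms of $\varepsilon_j := b^{j-k}e_j$ they read
\begin{equation}\label{chain}
(\theta-\mu_1)\varepsilon_1 = 0, \qquad (\theta-\mu_{j+1})\varepsilon_{j+1} = S_j\varepsilon_j .
\end{equation}
We write
$$ F_j := Be_1 \oplus\dots\oplus Be_j, \qquad M_j := B\varepsilon_1\oplus\dots\oplus B\varepsilon_j, $$
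$$ Q_j := (\theta-\mu_{j+1})S_{j+1}^{-1}(\theta-\mu_{j+2})\cdots S_{k-1}^{-1}(\theta-\mu_k) \qquad (0 \leq j \leq k-1). $$
Thus $M_j$ is stable by $\theta$, $Q_0e_k = 0$, and $Q_je_k = S_j\varepsilon_j$ for $j \geq 1$.

\begin{defn}
An element $e$ of an (a,b)-module $E$ over $R$ is a {\bf Fuchsian generator} with {\bf exponents} $\mu_1,\dots,\mu_k$ if $e, ae,\dots,a^{k-1}e$ is a basis of $E$, and $Qe=0$ for a monic operator $Q \in B[\theta]$ of order $k$ which is congruent to $\prod_j(\theta-\mu_j)$ modulo $b$.
\end{defn}

The operator $Q$ is unique, because $e,\theta e,\dots,\theta^{k-1}e$ is a basis of $E[b^{-1}]$.

\begin{lemma}\label{fuchs}
Over $\C$, every generator $e$ of a regular monogenic module $E$ is Fuchsian, and the exponents depend only on $E$.
\end{lemma}

\parag{Proof} The class of $e$ is a cyclic vector for $a$ on $E/bE$, and for $\theta$ on $E^\sharp/bE^\sharp$. By Nakayama's lemma the $a^ie$ and the $\theta^ie$, $0 \leq i<k$, are bases of $E$ and of $E^\sharp$. So $Q$ exists, and modulo $b$ it is the characteristic polynomial of $\theta$ on $E^\sharp/bE^\sharp$. \fin

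The numbers $-\mu_j$ are the roots of the Bernstein polynomial of $E$.

\begin{lemma}\label{factor}
Let $e$ be a Fuchsian generator of $E$ over $R$. There are unique $S_1,\dots,S_k \in 1+bB$ such that
$$ Q = S_1\cdots S_k\,(\theta-\mu_1)S_1^{-1}(\theta-\mu_2)S_2^{-1}\cdots(\theta-\mu_k)S_k^{-1}. $$
Put $S(e) := (S_1,\dots,S_{k-1})$. Then $e_k \mapsto S_k^{-1}e$ defines an isomorphism $E(S(e)) \to E$.
\end{lemma}

\parag{Proof} Write $Q = \sum_n b^n\chi_n(\theta)$ and let $T = \sum_n t_nb^n$ with $t_0=1$. Right division gives $QT = Q'(\theta-\mu_k)+r$ with $r \in B$ and $r\,b^{\mu_k} = Q(Tb^{\mu_k})$. So $r=0$ if and only if
$$ \chi_0(\mu_k+n)\,t_n = -\sum_{i<n}\chi_{n-i}(\mu_k+i)\,t_i \qquad \text{for all } n \geq 1. $$
By the ordering of the exponents, $\chi_0(\mu_k+n) \in \C^*$. Hence there is exactly one solution $T=S_k$. The operator $S_k^{-1}Q'$ is monic and congruent to $\prod_{j<k}(\theta-\mu_j)$ modulo $b$, so the first assertion follows by induction on the order.

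Put $x_k := S_k^{-1}e$ and $x_j := S_j^{-1}(a-\lambda_{j+1}b)x_{j+1}$. Then $(a-\lambda_1b)x_1 = b^kQ_0x_k = 0$, so the $x_j$ satisfy (\ref{E}). They form a basis because $x_j \equiv a^{k-j}e$ modulo $bE$. \fin

\section{Themes.}

\subsection{The structure of a $[\lambda]$-primitive theme.}

When all $\mu_j$ lie in $\lambda+\mathbb{N}$, we put $p_j := \mu_{j+1}-\mu_j$ and denote by $\alpha_j$ the coefficient of $b^{p_j}$ in $S_j$. We call $S$ {\bf admissible} if all $\alpha_j$ are invertible in $R$.

\begin{thm}\label{structure}
Let $R=\C$.
\begin{enumerate}[i)]
\item For $\varphi \in \Xi_\lambda\setminus\{0\}$, the module $\A\varphi$ is regular of rank $\deg\varphi+1$, and its exponents lie in $\lambda+\mathbb{N}$.
\item If the $\mu_j$ lie in $\lambda+\mathbb{N}$, then $E(S)$ is a $[\lambda]$-primitive theme if and only if $S$ is admissible.
\item In that case every element of $F_j\setminus F_{j-1}$ generates a submodule of rank $j$. Hence every submodule of rank $j$ lies in $F_j$, and $F_j$ is the only normal one.
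\end{enumerate}
\end{thm}

The proof uses the next lemma, which holds over any $R$.

\begin{lemma}\label{integration}
Let the $\mu_j$ lie in $\lambda+\mathbb{N}$ and put $\Lambda_j := \bigoplus_{i=1}^j B\,b^{\mu_i}\ell^{i-1}$. The system {\rm (\ref{chain})} has solutions $y_1,\dots,y_k$ in $\Xi_\lambda$ with $y_1 = b^{\mu_1}$. Each of them satisfies
\begin{equation}\label{lead}
y_j \equiv \alpha_1\cdots\alpha_{j-1}\, b^{\mu_j}\frac{\ell^{j-1}}{(j-1)!} \quad \text{modulo } \Lambda_{j-1}.
\end{equation}
In particular, if $S$ is admissible, $\varepsilon_j \mapsto y_j$ is an isomorphism from $M_k$ onto $\Lambda_k$.
\end{lemma}

\parag{Proof} Solutions exist by the integration rule. A series lies in $\Lambda_j$ exactly when, for each $\nu$, its coefficient of $b^\nu$ has degree less than the number of $i \leq j$ with $\mu_i \leq \nu$. Assume (\ref{lead}) for $j$. Then $S_jy_j \in \Lambda_j$, so $y_{j+1}$ obeys these bounds for all $\nu \neq \mu_{j+1}$. The coefficient of $b^{\mu_{j+1}}$ in $S_jy_j$ is $\alpha_1\cdots\alpha_j\,\ell^{j-1}/(j-1)!$ plus terms of degree less than $j-1$. So in $y_{j+1}$ it is $\alpha_1\cdots\alpha_j\,\ell^j/j!$ plus terms of degree less than $j$, and these are allowed in $\Lambda_j$. \fin

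\parag{Proof of theorem \ref{structure}} Since $\varepsilon_j = S_j^{-1}Q_je_k$ and $\Xi_\lambda$ is stable by $\theta$, morphisms $E(S) \to \Xi_\lambda$ correspond to solutions $y_1,\dots,y_k$ of (\ref{chain}) in $\Xi_\lambda$. A morphism is injective when the $y_j$ are independent over $B$, and only then.

i) The series of degree less than $n$ form a $\theta$-stable free module of rank $n$. So $\A\varphi$ is regular; let $k$ be its rank. Lemmas \ref{fuchs} and \ref{factor} give an independent solution of (\ref{chain}) with $y_k = S_k^{-1}\varphi$. Put $y_0 := 0$. By the integration rule $\deg y_j - \deg y_{j-1}$ is $0$ or $1$, and it is $0$ unless $\mu_j \in \lambda+\mathbb{N}$. But $k$ independent series cannot all have degree less than $k-1$. So all $k$ differences equal $1$.

ii) For an injective morphism, $y_1$ is a non-zero constant multiple of $b^{\mu_1}$, and we may take the constant to be $1$. By (\ref{lead}), the $y_j$ are then independent if and only if no $\alpha_j$ vanishes.

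iii) By (\ref{lead}), an embedding sends the elements of $F_j\setminus F_{j-1}$ to series of degree $j-1$. Apply i). \fin

So the $F_j$ form the only Jordan-H\"older sequence of the theme, and the numbers $\lambda_j = \mu_j+k-j$ are its fundamental invariants. The inequality $\lambda_1>k-1$ just says that $\mu_1>0$.

Until the appendix we fix $\mu_1 \leq \dots \leq \mu_k$ in $\lambda+\mathbb{N}$, and {\it theme} means $[\lambda]$-primitive theme with these exponents. We have shown that the themes are the $E(S)$ with $S$ admissible over $\C$.

\subsection{The canonical form.}

An admissible $S$ over $R$ is {\bf canonical} if $S_j \in R\otimes V_j$ for all $j$. For $R=\C$ this means $S\in\mathcal{S}$, so the next theorem completes the proof of assertion 1 of the main theorem.

\begin{thm}\label{canonical}
Let $S$ be admissible over $R$. There is a canonical $\sigma$ with $E(S) \simeq E(\sigma)$. It can be chosen so that any $\C$-algebra morphism $R \to \C$ which sends $S$ to a point of $\mathcal{S}$ sends $\sigma$ to the same point.
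\end{thm}

We need two lemmas. For a fixed $j \in [1,k-1]$ put $d_i := \mu_i-\mu_j$. For $z\in B$ we have $Q_j(z\varepsilon_j) \equiv (D_jz)\varepsilon_j$ modulo $M_{j-1}$, where $D_j$ is the operator on $B$ given by
$$ D_j := (\theta-d_{j+1})S_{j+1}^{-1}(\theta-d_{j+2})\cdots S_{k-1}^{-1}(\theta-d_k). $$

\begin{lemma}[Division]\label{division}
Let $S$ be admissible. Every $T \in B$ can be written in exactly one way as
$$ T = D_jz+v, $$
where $v \in R\otimes V_j$, and $z \in b^{k-j}B$ has no term in $b^{\mu_k-\mu_j}$.
\end{lemma}

\parag{Proof} Put $m := k-j$ and $I := b^mB$. Let $I_d$ be the $R$-module of elements of $I$ with no term in $b^d$. If $d<m$, then $\theta-d$ is bijective on $b^nB$ for every $n \geq m$. If $d \geq m$, it maps every complement of $Rb^d$ in $I$ bijectively onto $I_d$.

The terms of $T$ of order less than $m$ must go into $v$, so we may assume $T\in I$. If $d_k<m$, then $D_j$ is bijective on $I = I_{d_k}$ and there is no $q_j$, so we are done. Otherwise $q_j = d_h$, where $h$ is the first index with $d_h \geq m$.

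For $h \leq i<k$, the coefficient of $b^{d_{i+1}}$ in $S_ib^{d_i}$ is the unit $\alpha_i$. So $I = I_{d_{i+1}}\oplus R\,S_ib^{d_i}$, which means that $S_i^{-1}I_{d_{i+1}}$ is a complement of $Rb^{d_i}$. All the following maps are therefore bijective:
$$ I_{d_k} \xrightarrow{\ \theta-d_k\ } I_{d_k} \xrightarrow{\ (\theta-d_{k-1})S_{k-1}^{-1}\ } I_{d_{k-1}} \longrightarrow \cdots \xrightarrow{\ (\theta-d_h)S_h^{-1}\ } I_{q_j}. $$
The product $L$ of the remaining factors of $D_j$ is bijective on $b^nB$ for every $n \geq m$. So the coefficient of $b^{q_j}$ in $L^{-1}(b^{q_j})$ is a unit, and $I = I_{q_j}\oplus R\,L^{-1}(b^{q_j})$. Applying $L$ gives $I = D_j(I_{d_k})\oplus Rb^{q_j}$, with $D_j$ injective on $I_{d_k}$. \fin

\begin{lemma}\label{change}
Let $S$ be admissible and put $\mathcal{G} := e_k+F_{k-1} \subset E(S)$.
\begin{enumerate}[i)]
\item Every $e \in \mathcal{G}$ is a Fuchsian generator, $S(e)$ is admissible, and $e_k \mapsto e$ defines an isomorphism $E(S(e)) \to E(S)$.
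\item Let $e,e' \in \mathcal{G}$ with $e'-e \equiv z\varepsilon_j$ modulo $F_{j-1}$. Then, with $D_j$ formed from $S(e)$,
$$ S_i(e') = S_i(e) \ \text{ for } i>j, \qquad S_j(e') = S_j(e)+D_jz. $$
\end{enumerate}
\end{lemma}

\parag{Proof} i) As $ae_{j+1} \equiv e_j$ modulo $b$, the $a^ie$, $0 \leq i<k$, form a basis. Starting from $\eta_k := e$, we construct $\eta_j \in \varepsilon_j+bM_{j-1}$ by descending induction. If $\eta_{j+1} \in \varepsilon_{j+1}+w\varepsilon_j+bM_{j-1}$ with $w \in bB$, then
$$ (\theta-\mu_{j+1})\eta_{j+1} \in T_j\varepsilon_j+bM_{j-1}, \qquad T_j := S_j+(\theta-p_j)w. $$
The series $T_j$ has constant term $1$, and its coefficient of $b^{p_j}$ is $\alpha_j$. Define $\eta_j$ by $(\theta-\mu_{j+1})\eta_{j+1} = T_j\eta_j$. At the end $\eta_1 = \varepsilon_1$, so $e$ is killed by the operator $Q_0$ formed from $T$. By the uniqueness in lemma \ref{factor}, $S(e) = T$ and $S_k=1$.

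ii) We have just seen that $S_i(e)$ is the $\varepsilon_i$-coordinate of $Q_ie$, where $Q_i$ is formed from $S_{i+1}(e),\dots,S_{k-1}(e)$. Since $Q_i(e'-e) \in M_j$, descending induction shows that $S_i(e') = S_i(e)$ for $i>j$. For $i=j$ the two coordinates differ by $D_jz$. \fin

\parag{Proof of theorem \ref{canonical}} Start with $e := e_k$. For $j = k-1,\dots,1$ in turn, divide $S_j(e) = D_jz+v$ and replace $e$ by $e-z\varepsilon_j$. This element is still in $\mathcal{G}$, because $b^{k-j}$ divides $z$. By lemma \ref{change}, the step replaces $S_j(e)$ by $v$ and does not change $S_i(e)$ for $i>j$. At the end $\sigma := S(e)$ is canonical and $E(\sigma)\simeq E(S)$.

Being unique, the factorization and the division commute with a morphism $R\to\C$. If the image of $S$ is already canonical, then each $z$ in turn has image $0$. So $\sigma$ and $S$ have the same image. \fin

\section{The uniqueness of the canonical form.}

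In this section $R=\C$ and $E = E(\sigma)$ with $\sigma\in\mathcal{S}$.

\subsection{Invariant themes.}

\begin{prop}\label{invariant}
An invariant theme has endomorphisms of every rank $j\in[0,k]$. If $p_j \geq k-1$ for all $j$, then $E$ is invariant.
\end{prop}

\parag{Proof} Let $u$ be an endomorphism of rank $k-1$. Its kernel is normal of rank $1$, so it is $F_1$. Then $u(F_j)$ has rank $j-1$ and lies in $F_{j-1}$. Thus $u$ is nilpotent on the vector space $E[b^{-1}]$, with a single Jordan block, and $u^{k-j}$ has rank $j$.

For the second assertion identify $M_k$ with $\Lambda_k$ by lemma \ref{integration}. We have $N(b^{\mu_{j+1}}\ell^j) = j\,b^{p_j}\,b^{\mu_j}\ell^{j-1}$, and therefore
$$ N(E) \subset N(M_k) \subset b^{k-1}M_k \subset E. $$
So $N$ is an endomorphism of $E$, and its kernel is $F_1$. \fin

\subsection{A criterion for uniqueness.}

\begin{thm}\label{unique}
The theme $E$ has only one canonical form if and only if it has an endomorphism of rank $j$ for every $j\in[1,k-1]$ such that $\lambda_j \leq \lambda_k$. In particular an invariant theme has only one canonical form.
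\end{thm}

\parag{Proof} Call $e\in\mathcal{G}$ canonical if $S(e)\in\mathcal{S}$. An isomorphism $E(\sigma') \to E$ respects $F_{k-1}$, so it induces an automorphism of $E_{\lambda_k}$, which is a constant. Divided by this constant, it sends $e_k$ into $\mathcal{G}$. So the canonical forms of $E$ are exactly the $S(e)$ with $e$ canonical.

The basic observation is the following.
\begin{itemize}
\item[$(*)$] If $e,e'$ are canonical and $e'-e \in F_j\setminus F_{j-1}$, then $\lambda_j \leq \lambda_k$ and $e'-e \equiv c\,b^{\lambda_k-\lambda_j}e_j$ modulo $F_{j-1}$, with $c\in\C^*$.
\end{itemize}
Indeed, write $e'-e \equiv z\varepsilon_j$ with $z\in b^{k-j}B$. By lemma \ref{change}, $D_jz \in V_j$. As $D_j$ kills $b^{\mu_k-\mu_j}$, the uniqueness in lemma \ref{division} gives $z = c\,b^{\mu_k-\mu_j}$. This is $(*)$, because $b^{\mu_k-\mu_j}\varepsilon_j = b^{\lambda_k-\lambda_j}e_j$.

Assume that the endomorphisms exist, and let $e \neq e'$ be canonical, with $e'-e\in F_j\setminus F_{j-1}$. By $(*)$ we have $\lambda_j\leq\lambda_k$, so there is an endomorphism $u$ of rank $j$. Then $u(e)\in F_j\setminus F_{j-1}$ by theorem \ref{structure}. For $t \in \C$, the element $e+t\,u(e)$ of $\mathcal{G}$ is killed by the same operator $Q$ as $e$, so $S(e+t\,u(e)) = S(e)$. Applying $(*)$ to the pairs $(e,e')$ and $(e,e+u(e))$, we find $t$ with $e'-(e+t\,u(e))\in F_{j-1}$. Induction on $j$ gives $S(e') = S(e)$.

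Conversely, assume that $\sigma$ is the only canonical form, and let $j<k$ with $\lambda_j\leq\lambda_k$. The element $e := e_k+b^{\lambda_k-\lambda_j}e_j$ of $\mathcal{G}$ has $S_i(e) = \sigma_i$ for $i\geq j$, by lemma \ref{change}. The steps $j-1,\dots,1$ in the proof of theorem \ref{canonical} make $e$ canonical without changing it modulo $F_{j-1}$. Then $S(e) = \sigma$, so an automorphism $g$ of $E$ sends $e_k$ to $e$. As $e-e_k\in F_j\setminus F_{j-1}$, the endomorphism $g-\id$ has rank $j$.

The last assertion follows from proposition \ref{invariant}. \fin

\parag{Remark} The condition for $j=1$ always holds: send $e_k$ to $b^{\lambda_k-\lambda_1}e_1$. In rank $3$ the canonical form is therefore unique exactly when $p_2=0$ or $E$ is invariant. This is corollary 4.3.6 of [B.11].

\section{Holomorphic families of $[\lambda]$-primitive themes.}

\subsection{Definitions.}

Let $Y$ be a reduced complex space. A {\bf family of themes} over $Y$ is a locally free sheaf $\mathbb{H}$ of $\mathcal{O}_Y[[b]]$-modules of rank $k$, with an operator $a$ as in section 2.1, all of whose fibers $H(y)$ are themes with the fixed invariants. On a small open set $U$ it is given by an (a,b)-module over $\mathcal{O}(U)$, and $H(y)$ is obtained by evaluating the coefficients at $y$.

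Following [B.11], the family is {\bf holomorphic} if it is locally isomorphic to an $a$-stable subsheaf of $b^\lambda\mathcal{O}_Y[[b]][\ell]$ with a basis of the form $\varphi,a\varphi,\dots,a^{k-1}\varphi$, each fiber being embedded in $\Xi_\lambda$ by evaluation.

The {\bf canonical family} $\mathbb{E}$ is given by $E(S)$ over $R = \mathcal{O}(\mathcal{S})$, where $S$ is the tautological sequence. It is {\bf versal} at $\sigma_0$ if, for every holomorphic family $\mathbb{H}$ and every point $y_0$ with $H(y_0)\simeq E(\sigma_0)$, there is a holomorphic germ $\sigma : (Y,y_0)\to(\mathcal{S},\sigma_0)$ such that $\mathbb{H}\simeq\sigma^*\mathbb{E}$ near $y_0$. It is {\bf universal} if this holds at every point and the germ is always unique.

\subsection{Holomorphy, versality and universality.}

The next theorem contains assertions 3 and 4 of the main theorem.

\begin{thm}\label{versal}
\begin{enumerate}[i)]
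\item The canonical family is holomorphic.
\item Let $\mathbb{H}$ be any family of themes over $Y$, and let $H(y_0)\simeq E(\sigma_0)$ with $\sigma_0\in\mathcal{S}$. There are an open neighbourhood $U$ of $y_0$ and a holomorphic map $\sigma : U\to\mathcal{S}$ such that $\sigma(y_0) = \sigma_0$ and $\mathbb{H}_{|U}\simeq\sigma^*\mathbb{E}$.
\item Assume that every theme with the fixed invariants has only one canonical form, which is the case if $p_j\geq k-1$ for all $j$. Then these maps are unique, and they glue to a holomorphic map $Y\to\mathcal{S}$.
\end{enumerate}
\end{thm}

\parag{Proof} i) Apply lemma \ref{integration} over $\mathcal{O}(\mathcal{S})$. The $y_j$ form a basis of $\Lambda_k$, and this remains true after restriction to an open set or evaluation at a point. So $\varepsilon_j\mapsto y_j$ embeds $\mathbb{E}$ and all its fibers. Take $\varphi := y_k$.

ii) Extend the generator $e_k$ of $E(\sigma_0)\simeq H(y_0)$ to a local section $e$ of $\mathbb{H}$. On a neighbourhood $U$ of $y_0$, the constant term of the determinant of $e,ae,\dots,a^{k-1}e$ does not vanish, so these sections form a basis. Put $R := \mathcal{O}(U)$. Then $e$ is killed by a unique monic operator $Q$ of order $k$ in $\theta$ with coefficients in $B[b^{-1}]$. By lemma \ref{fuchs}, at each point of $U$ this operator has no pole in $b$ and is congruent to $\prod_j(\theta-\mu_j)$ modulo $b$. Since $Y$ is reduced, the same holds over $R$. So $e$ is a Fuchsian generator.

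Lemma \ref{factor} now identifies $\mathbb{H}_{|U}$ with $E(S(e))$, and its uniqueness statement shows that $S(e)$ has the value $\sigma_0$ at $y_0$. By theorem \ref{structure} the functions $\alpha_j$ vanish nowhere, so $S(e)$ is admissible over $R$. Theorem \ref{canonical} gives a canonical sequence over $R$, that is, a holomorphic map $\sigma : U\to\mathcal{S}$, with the required properties.

iii) The value $\sigma(y)$ has to be the canonical form of $H(y)$. If all $p_j \geq k-1$, the assumption holds by proposition \ref{invariant} and theorem \ref{unique}. \fin

\parag{Remark} We did not assume in ii) that $\mathbb{H}$ is holomorphic. By i) and ii), this is automatic.

\section{Appendix.}

\subsection{Quotients, twisted duality and a characterization.}

We now recover theorems 3.1.3, 3.1.7 and 3.1.10 of [B.11]. Here a {\bf theme} is any module isomorphic to $\A\varphi$ with $\varphi\in\Xi := \bigoplus_{\lambda}\Xi_\lambda$, the sum being over $\mathbb{Q}\,\cap\,]0,1]$. A regular monogenic module is {\bf geometric} if its exponents are positive rational numbers. The twisted dual $E^*\otimes E_\delta$ is $Hom_{\C[[b]]}(E,E_\delta)$, with $(a\xi)(x) := a\,\xi(x)-\xi(ax)$.

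\begin{thm}
\begin{enumerate}[i)]
\item A monogenic submodule of a theme is a theme. So is the quotient of a theme by a normal submodule.
\item A monogenic geometric module with only one normal submodule of rank $1$ is a $[\lambda]$-primitive theme for some $\lambda$.
\item Let $E$ be a $[\lambda]$-primitive theme with fundamental invariants $\lambda_1,\dots,\lambda_k$, and let $\delta>\lambda_k+k-1$ be rational. Then $E^*\otimes E_\delta$ is a $[\delta-\lambda]$-primitive theme with fundamental invariants $\delta-\lambda_k,\dots,\delta-\lambda_1$.
\end{enumerate}
\end{thm}

\parag{Proof} i) The first assertion is clear from the definition. Let $F$ be normal in $E = \A\varphi \subset \Xi$, and let $r_\lambda-1$ be the largest degree of the $\Xi_\lambda$-component of an element of $F$. The endomorphism $\Phi := \bigoplus_\lambda N^{r_\lambda}$ of $\Xi$ kills $F$, and its kernel has rank $\sum r_\lambda$.

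For $\lambda'\neq\lambda$, each non-zero element of $\Xi_{\lambda'}$ is killed by an operator $b^kQ_0S_k^{-1}\in\A$ with exponents in $\lambda'+\mathbb{N}$. By the integration rule such an operator preserves degrees in $\Xi_\lambda$. Killing the other components one at a time, we obtain an element of $F\cap\Xi_\lambda$ of degree $r_\lambda-1$. So $F$ has rank at least $\sum r_\lambda$, by theorem \ref{structure}. As $F$ is normal, $F = E\cap\Ker\Phi$ and $E/F\simeq\A\,\Phi(\varphi)$.

ii) Write the module as $E(S)$ and choose $\lambda$ with $\mu_1\in\lambda+\mathbb{N}$. By the integration rule, (\ref{chain}) has a solution in $\Xi_\lambda$ with $y_1 = b^{\mu_1}$. The kernel $K$ of the corresponding morphism is normal, and $K\cap F_1 = 0$. If $K$ were not zero, the first non-zero $K\cap F_j$ would be a second normal submodule of rank $1$.

iii) Write $E = E(S)$. The dual basis satisfies $(a-(\delta-\lambda_j)b)e_j^* = -S_je_{j+1}^*$, where the right side is $0$ for $j=k$. So the basis $(-1)^ie^*_{k+1-i}$, $i \in [1,k]$, satisfies (\ref{E}) with the numbers $\delta-\lambda_k,\dots,\delta-\lambda_1$ and the series $S_{k-1},\dots,S_1$. The integers $p_j$ are reversed as well, so this sequence is admissible. Since $\delta-\lambda_k>k-1$, theorem \ref{structure} applies. \fin

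\section{Bibliography}

\begin{itemize}

\item{[B.09]} Barlet, D. {\it P\'eriodes \'evanescentes et (a,b)-modules monog\`enes}, Boll. Unione Mat. Ital. (9) 2 (2009), p. 651-697.

\item{[B.11]} Barlet, D. {\it The theme of a vanishing period}, arXiv:1110.1353. Earlier French version: arXiv:0912.0135.

\item{[B.12]} Barlet, D. {\it Construction of quasi-invariant holomorphic parameters for the Gauss-Manin connection of a holomorphic map to a curve (second version)}, arXiv:1203.5990.

\item{[B.15]} Barlet, D. {\it Holomorphic families of $[\lambda]$-primitive themes}, arXiv:1508.02979.

\item{[B.21]} Barlet, D. {\it Why (a,b)-modules, frescos and themes?}, arXiv:2102.05350.

\item{[F.73]} Frobenius, G. {\it Ueber die Integration der linearen Differentialgleichungen durch Reihen}, J. Reine Angew. Math. 76 (1873), p. 214-235.

\item{[L.61]} Levelt, A. H. M. {\it Hypergeometric functions}, thesis, University of Amsterdam, 1961.

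\item{[S.89]} Saito, M. {\it On the structure of Brieskorn lattice}, Ann. Inst. Fourier 39 (1989), p. 27-72.

\item{[T-Y.15]} Tanny, S. and Yakovenko, S. {\it On local Weyl equivalence of higher order Fuchsian equations}, Arnold Math. J. 1 (2015), p. 141-170.

\end{itemize}

\end{document}
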